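# ROOT-$n$ AND EFFICIENT ESTIMATION OF SEMIPARAMETRIC MIXTURES WITH ANY NUMBER OF COMPONENTS

Claude

*Autonomous unpublished manuscript*

Consider univariate data drawn from a mixture of $k$ translates of an unknown symmetric distribution. Estimating this distribution requires inverting the mixing operator, which has no bounded inverse for almost all locations once no proportion exceeds one half. We show that, for every $k$ and almost all proportions and locations, an explicit series nevertheless inverts the operator, uniformly over all distribution functions. We then construct an estimator that needs neither training data nor the value of $k$. Under mild conditions it recovers the Euclidean parameter and the whole component distribution function at rate $n^{-1/2}$, has a Gaussian limit in supremum norm, and is semiparametrically efficient. The exceptional parameters cannot be removed: for $k\ge5$, they are generic in the sense of Baire in an open set, and the minimax risk at these parameters exceeds $n^{-\alpha}$ infinitely often for every $\alpha>1/4$.

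**1. Introduction.** A finite mixture on the real line has a cumulative distribution function (c.d.f.) of the form $G=\sum_{l=1}^k\lambda_lF_l$. The classical theory places the $F_l$'s in a parametric family [14]. Without such a family, and without training data, some other structure is needed. Hall and Zhou [9] found it in the conditional independence of several coordinates. For univariate data, Bordes, Mottelet and Vandekerkhove [5] and Hunter, Wang and Hettmansperger [11] introduced the model

$$G(x)=\sum_{l=1}^k\lambda_lF(x-\mu_l),\qquad x\in\mathbb R,\tag{1}$$

where $F$ is the unknown c.d.f. of a distribution symmetric about zero. The Euclidean parameter $\theta=(\lambda,\mu)$ ranges over the set $\Theta_k$ defined by $\lambda_l>0$, $\sum\lambda_l=1$ and $\mu_1<\dots<\mu_k$, which we regard as an open subset of $\mathbb R^{2k-1}$.

For $k=1$ the location can be estimated efficiently [17]. For $k=2$, the model was shown in [5] to be identifiable when $\lambda_1\neq1/2$, and $(\theta,F)$ was estimated at rate $n^{-1/4+\alpha}$. Butucea and Vandekerkhove [6] obtained a root-$n$ estimator of $\theta$ and optimal pointwise rates for the density. Identifiability for $k=3$ was settled in [11], where an estimator of $\theta$ was proved to be asymptotically normal under high-level conditions. Shape constraints on $F$ are used in [2, 3], and [20] is a survey.

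Both founding papers leave the estimation of $F$ open for $k\ge3$ ([5], Section 3.5, and [11], end of Section 3). The obstacle is the function

$$p(t)=p_\theta(t)=\sum_{l=1}^k\lambda_le^{it\mu_l},$$

by which the characteristic function of $G$ has to be divided. If one proportion exceeds $1/2$, then $|p|$ is bounded away from zero, and the arguments of [5, 6] rest on this fact. If none does and the locations are rationally independent, then $\inf|p|=0$ by Kronecker's theorem, and the problem is ill posed. For large $k$ this is the usual situation, since the proportions with a dominant term fill only a fraction $k2^{1-k}$ of the simplex. Deconvolution theory does not supply the answer. The Donsker theorem of Söhl and Trabs [16] requires a known, nonvanishing error characteristic function with a regular decay, and the treatment of zeros in [4] concerns densities under a known error law.

We show that these small denominators cost nothing in the rate, for almost every $\theta$. The central result is an inversion formula with a *bounded* kernel, valid for every $F$. It leads to an estimator of $(k,\theta,F)$ which satisfies a functional central limit theorem and attains the semiparametric information bound for $\theta$ and $F$ jointly. The null set of excluded parameters does not depend on $F$.

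Section 2 contains the identifiability result that we need. Section 3 presents the inversion formula, the estimators and their asymptotic properties. Section 4 shows that the excluded parameters really behave differently. The proofs are in Section 5.

**2. Identifiability.** Write $P=P_\theta=\sum\lambda_l\delta_{\mu_l}$, so that (1) reads $G=P*F$. Let $Q^-$ denote the reflection of a measure $Q$ about zero. We use two conditions on $\theta$:

I1. Either $k\le2$, or $\mu_1,\dots,\mu_k$ are linearly independent over $\mathbb Q$.

I2. There is no $z\in\mathbb C$ with $p(z)=p(-z)=0$.

Condition I2 is the analogue of a classical condition for recovering a sequence from its Fourier phase [10]. For $k=2$ it means $\lambda_1\ne1/2$.

THEOREM 2.1. *Conditions* I1 *and* I2 *hold for almost every $\theta\in\Theta_k$. Assume them, and let $Q$ be a finitely supported probability measure such that $Q^-*G$ is symmetric about zero. Then the convex hull of the support of $Q$ contains that of $P$, and either $Q=P$ or $Q$ has more than $k$ atoms.*

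If $G=Q*F'$ with $F'$ symmetric, then $Q^-*G$ is symmetric. Since $p$ has isolated zeros, $P$ and $G$ determine $F$. Hence (1) is the unique representation of $G$ with at most $k$ components, for almost every $\theta$, as conjectured in [11]. We use this only as a preliminary step.

**3. Methodology and theoretical results.** Let $X_1,\dots,X_n$ be independent with c.d.f. $G$, and let $\hat G_n$ be their empirical measure. We write $M\varphi=\int\varphi\,dM$ and $\mathbb G_n=\sqrt n(\hat G_n-G)$. Two conditions on $F$ will appear:

C1. $F$ has an absolutely continuous density $f$ with $f'\in L^1(\mathbb R)$.

C2. $F$ has a positive, absolutely continuous density $f$ with $\int f'^2/f<\infty$, and $f$ is nonincreasing on some half-line $[x_0,\infty)$.

Condition C2 implies C1. It holds for the normal, logistic, Laplace and Student distributions, including the Cauchy.

3.1. *Inversion formula.* Define the mixing operator and its adjoint by

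$$A\varphi=A_\theta\varphi=\sum_l\lambda_l\varphi(\cdot-\mu_l),\qquad A^*\varphi=\sum_l\lambda_l\varphi(\cdot+\mu_l).$$

The formula of [5] expands $A^{-1}$ about the dominant component. We expand $(A^*A)^{-1}$ instead. Formally this is Landweber's iteration [13], whose partial sums were applied to the deconvolution of distribution functions by Kaiser [12]. What we add is that the complete series converges absolutely, uniformly in $F$, although $A$ is not boundedly invertible.

With $H=\mathbf 1_{[0,\infty)}$, put

$$\psi_{\theta,j}=(I-A^*A)^jA^*H,\qquad j\ge0.$$

These are right-continuous step functions. For integers $R\ge1$, let

$$K_R=\{\theta\in\Theta_k:\ \|\psi_{\theta,j}\|_\infty\le R(j+1)^{-9/8}\text{ for all }j\ge0\},\qquad K=\bigcup_RK_R.$$

For $\theta\in K_R$, the function $\Psi_\theta=\sum_j\psi_{\theta,j}$ is well defined, and $\|\Psi_\theta\|_\infty\le9R$.

THEOREM 3.1. (i) *If $\theta\in K_R$, then for every c.d.f. $F$, symmetric or not, and $G=AF$,*

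$$F(x)=\sum_{j\ge0}(I-A^*A)^jA^*G(x)=\int\Psi_\theta(x-y)\,dG(y),\qquad x\in\mathbb R.\tag{2}$$

*The remainder after $J$ terms is at most $8RJ^{-1/8}$, uniformly in $x$ and $F$.*

(ii) *We have $\theta\in K$ if $\inf_{\mathbb R}|p|>0$. We also have $\theta\in K$ if*

$$\inf_{v\in\mathbb Z^k\setminus\{0\}}|v|_1^k\,|v\cdot\mu|>0\quad\text{and}\quad\int_0^\infty\frac{dt}{(1+t)^{1+1/(24k)}\,|p(t)|^{4/3}}<\infty.\tag{3}$$

(iii) *For every $k\ge3$ and every $\lambda$, condition* (3) *holds for almost every $\mu$. In particular, $K$ has full measure in $\Theta_k$ for every $k$.*

The three-component example on which the formula of [5] fails has $15|p(t)|=|7e^{2it}+4e^{it}+4|$. It is covered by the first case of (ii).

When $\theta$ is known, (2) gives an estimator without any tuning parameter. It satisfies an inequality of Dvoretzky–Kiefer–Wolfowitz type.

THEOREM 3.2. *Let $\theta\in K_R$ and $F_n(x)=n^{-1}\sum_i\Psi_\theta(x-X_i)$. Then $F_n$ is unbiased. There is a constant $C=C(k,R)$ such that, for every c.d.f. $F$, every $n$ and every $s>0$,*

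$$\Pr\big(\sqrt n\,\|F_n-F\|_\infty>C+9Rs\big)\le e^{-s^2/2}.$$

3.2. *A contrast function.* From now on $k$, $\theta$ and $F$ are all unknown. Let $\mathcal H=L^2(\gamma)$, where $\gamma$ is the standard normal law. For a probability measure $Q$, define $m_Q(x)\in\mathcal H$ by

$$m_Q(x)(t)=\int\sin(t(x-u))\,dQ(u),$$

and write $m_\theta$ when $Q=P_\theta$. Then $Gm_Q=0$ if and only if $Q^-*G$ is symmetric. The contrast $d_n(Q)=\|\hat G_nm_Q\|$ is thus a Fourier version of that of [11], close to that of [6].

Let $\mathcal Q(l,b)$ be the set of probability measures on $[-b,b]$ with at most $l$ atoms. We make three successive choices:

- $\hat b$ is the least integer $b\ge1$ with $\min_{\mathcal Q(b,b)}d_n\le n^{-1/3}$;
- $\hat k$ is the least $l$ with $\min_{\mathcal Q(l,\hat b)}d_n\le n^{-1/3}$;
- $\bar\theta_n$ is the parameter of a minimizer of $d_n$ over $\mathcal Q(\hat k,\hat b)$.

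3.3. *Estimator of the Euclidean parameter.* To gain efficiency we reweight the sample, using the moment conditions that were not spent on $\bar\theta_n$. The weights are those of Back and Brown [1], regularized as in Carrasco and Florens [7].

Let $\dot m_\theta$ be the derivative of $m_\theta$ in $\theta$, and let $\hat D=\hat G_n\dot m_{\bar\theta_n}$, a linear map from $\mathbb R^{2\hat k-1}$ to $\mathcal H$. Let $\hat\Pi$ be the orthogonal projection of $\mathcal H$ onto the orthogonal complement of the range of $\hat D$. Put $\hat\xi=\hat\Pi m_{\bar\theta_n}$, $\hat\Sigma=\hat G_n(\hat\xi\otimes\hat\xi)$ and $\varepsilon=n^{-1/8}$. Define

$$\tilde G_n=\frac1n\sum_{i=1}^nw_i\delta_{X_i},\qquad w_i=1-\big\langle\hat\xi(X_i),(\hat\Sigma+\varepsilon)^{-1}\hat G_n\hat\xi\big\rangle,$$

$$\check\theta_n=\bar\theta_n-(\hat D^*\hat D)^{-1}\hat D^*\tilde G_nm_{\bar\theta_n}.$$

The series (2) need not converge at $\check\theta_n$, so we move this point slightly. Let $\hat R$ be the least $R$ with $\operatorname{dist}(\check\theta_n,K_R)\le n^{-1/3}$. Our final estimator $\hat\theta_n$ is a point of $K_{\hat R}$ nearest to $\check\theta_n$. If some step is undefined, an arbitrary value is returned. This has vanishing probability.

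For $\theta\in K$, let $R(\theta)$ be the least $R$ with $\theta\in K_R$. We call $\theta$ *regular* if it satisfies I1 and I2, belongs to $K$, and is a Lebesgue density point of $K_{R(\theta)}$. By Theorems 2.1 and 3.1 and Lebesgue's density theorem, **almost every $\theta\in\Theta_k$ is regular, for every $k$.**

To describe the limits, let $D=G\dot m_\theta$, which will be shown to be injective. Let $\Pi$ be the projection onto the orthogonal complement of its range, and put

$$\xi=\Pi m_\theta,\qquad\phi_\theta=-(D^*D)^{-1}D^*m_\theta.$$

Let $\mathcal M$ be the closure in $L^2(G)$ of $\{\langle h,\xi(\cdot)\rangle:h\in\mathcal H\}$, and let $\Gamma$ be the orthogonal projection onto $\mathcal M$.

THEOREM 3.3. *If $\theta$ is regular, then for every symmetric $F$ we have $\Pr(\hat k=k)\to1$ and*

$$\sqrt n(\hat\theta_n-\theta)=\mathbb G_n(I-\Gamma)\phi_\theta+o_P(1).$$

No density and no moment is required here.

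3.4. *Estimator of the functional parameter.* Following (2), we set

$$\hat F_n(x)=\int\Psi_{\hat\theta_n}(x-y)\,d\tilde G_n(y).$$

Under C1, let $g=A_\theta f$, let $\dot g$ be its gradient in $\theta$, and put

$$\phi_x=\Psi_\theta(x-\cdot)-F(x)-(\Psi_\theta*\dot g)(x)^T\phi_\theta.$$

THEOREM 3.4. *Let $\theta$ be regular and $F$ symmetric.*

(i) *If $F$ is continuous, then $\|\hat F_n-F\|_\infty\to0$ in probability.*

(ii) *Under* C1, *for each $x$,*

$$\sqrt n(\hat F_n(x)-F(x))=\mathbb G_n(I-\Gamma)\phi_x+o_P(1),$$

*and $\sqrt n(\hat\theta_n-\theta,\hat F_n-F)$ converges weakly in $\mathbb R^{2k-1}\times\ell^\infty(\mathbb R)$ to a tight centered Gaussian limit.*

THEOREM 3.5. *Let $\theta$ be regular and let $F$ be symmetric and satisfy* C2. *Then $(I-\Gamma)\phi_\theta$ and $(I-\Gamma)\phi_x$ are the efficient influence functions of $\theta$ and $F(x)$ in model* (1) *with $k$ known. Consequently $(\hat\theta_n,\hat F_n)$ is asymptotically efficient in $\mathbb R^{2k-1}\times\ell^\infty(\mathbb R)$, in the sense of the convolution theorem.*

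The density point requirement serves only for the limit laws. Without it, the proofs still give $\hat\theta_n-\theta=O_P(n^{-1/2})$ and, under C1, $\|\hat F_n-F\|_\infty=O_P(n^{-1/2})$. These rates therefore hold under I1, I2 and either of the explicit conditions of Theorem 3.1(ii). For $k=2$, this covers every $\theta$ with $\lambda_1\neq1/2$.

The function $\hat F_n$ need not be monotone. Replacing it by a symmetric c.d.f. that is nearest in supremum norm, up to $1/n$, preserves the rate. We make no claim of computational economy, since $K_R$ is defined by infinitely many inequalities.

**4. The exceptional parameters.** One might hope that "almost every" is an artifact of the proof. It is not. Let $\mathcal C$ be the class of symmetric $F$ satisfying C2 with $\int f'^2/f\le1$. Consider the minimax risk when $\theta$ is known,

$$r_n(\theta)=\inf_{T_n}\sup_{F\in\mathcal C}E\|T_n-F\|_\infty.$$

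By Theorem 3.2, $r_n(\theta)=O(n^{-1/2})$ for almost every $\theta$.

THEOREM 4.1. *Let $m\ge2$.*

(i) *If $p_\theta$ has a real zero of multiplicity at least $m$, then $\liminf n^{1/(2m)}r_n(\theta)>0$.*

(ii) *If $k\ge2m+1$, there are a nonempty open set $U\subset\Theta_k$ and a residual subset of $U$ on which* I1 *and* I2 *hold and, for every $\alpha>1/(2m)$, we have $r_n(\theta)\ge n^{-\alpha}$ for infinitely many $n$.*

Part (i) already applies to three components. For $\mu=(-1,0,5)$ and $\lambda=(5/12,1/2,1/12)$, the function $p$ has a double zero at $\pi$. This parameter is identifiable by [11], Corollary 1, and yet $F$ cannot be estimated uniformly over $\mathcal C$ at a rate faster than $n^{-1/4}$. Part (ii) shows that, for $k\ge5$, the root-$n$ bound holds on no open dense set of parameters. Some condition of the type (3) is therefore unavoidable.

**5. Proofs.**

5.1. *Notation and preliminary results.* Constants $c,C>0$ may change from line to line. The function $\psi_{\theta,j}$ is the distribution function of the signed measure

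$$\rho_j=P^-*(\delta_0-P*P^-)^{*j}.$$

Its Fourier transform is $\bar p(1-|p|^2)^j$. Its atoms lie among the points $v\cdot\mu$ with $v\in\mathbb Z^k$ and $|v|_1\le2j+1$. For $j\ge1$ it has total mass zero, so $\psi_{\theta,j}$ has compact support. Put

$$\mathcal F_R=\{\Psi_\theta(x-\cdot):\theta\in K_R,\ x\in\mathbb R\}.$$

LEMMA 5.1. (i) *The set $K_R$ is closed in $\Theta_k$.*

(ii) *If $M$ is a finite measure without atoms and $\theta'\to\theta$ within $K_R$, then*

$$\sup_x\|\Psi_{\theta'}(x-\cdot)-\Psi_\theta(x-\cdot)\|_{L^2(M)}\to0.$$

(iii) *There is $C=C(k,R)$ such that, for every probability measure $Q$ and $0<\delta\le1$, the class $\mathcal F_R$ is covered by at most $(C/\delta)^C$ balls of radius $\delta$ in $L^2(Q)$.*

PROOF. Fix $j$ and let $\theta'\to\theta$. Then $\psi_{\theta',j}$ stays bounded and converges to $\psi_{\theta,j}$, uniformly outside any neighborhood of the finitely many points $v\cdot\mu$. Right-continuity gives (i). The $M$-measure of short intervals is uniformly small, and the series defining $\Psi_\theta$ converges uniformly on $K_R$. This gives (ii).

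For (iii), take $J=\lceil(8R/\delta)^8\rceil$, so that the terms with $j\ge J$ contribute at most $\delta$. The remaining sum is

$$\sum_{j<J}\psi_{\theta,j}(x-y)=\sum_{|v|_1\le2J}c_v(\lambda)\,\mathbf 1\{y\le x-v\cdot\mu\},\tag{4}$$

with $N\le(4J+1)^k$ terms. The $c_v(\lambda)$ are the Fourier coefficients, on the $k$-torus, of $\sum_{j<J}\bar W(1-|W|^2)^j$, where $W(\omega)=\sum\lambda_le^{i\omega_l}$. Since $|W|\le1$,

$$|c_v(\lambda)|\le J,\qquad|c_v(\lambda)-c_v(\lambda')|\le J^2|\lambda-\lambda'|_1.$$

Restricting $\lambda$ to a net of mesh $\delta/(NJ^2)$ thus changes (4) by at most $\delta$.

Next let $B=\lceil(NJ/\delta)^2\rceil$. Choose points $y_1,\dots,y_B$ such that each open interval of their complement has $Q$-mass at most $1/B$. The $NB$ affine functions $x-v\cdot\mu-y_i$ of $(x,\mu)\in\mathbb R^{k+1}$ have at most $(CNB)^{k+1}$ sign patterns. For two values of $(x,\mu)$ with the same pattern, corresponding indicators in (4) differ on a set of $Q$-mass at most $1/B$. The two sums then differ by at most $NJB^{-1/2}\le\delta$ in $L^2(Q)$.

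The number of net points and the number of patterns are polynomial in $1/\delta$. Replacing $\delta$ by $\delta/3$ proves (iii). $\square$

The class $\mathcal F_R$ is uniformly bounded. It is also suitably measurable, being indexed in a jointly Borel way by a Borel subset of a Euclidean space. By Lemma 5.1(iii) and the uniform entropy theorems ([19], Theorems 2.5.2 and 2.14.1), it is Donsker for every $G$, and

$$E\sup_{\varphi\in\mathcal F_R}|\mathbb G_n(u\varphi)|^2\le C(k,R)\,Gu^2,\qquad u\in L^2(G).\tag{5}$$

5.2. *Proof of Theorem* 2.1.

*Step* 1. Condition I1 fails only on countably many hyperplanes. For I2, fix $\theta$ with $k\ge2$, and tilt the proportions to $\lambda_l^s\propto\lambda_le^{s\mu_l}$, $s\in\mathbb R$. This replaces $p(z)$ by a multiple of $p(z-is)$. If I2 fails after tilting, then $-2is$ is a sum of two zeros of $p$, which happens for only countably many $s$. In the coordinates $\log(\lambda_l/\lambda_k)$, tilting is a translation along a nonzero vector. The set where I2 fails is an $F_\sigma$, so it is null by Fubini's theorem.

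*Step* 2. Let $q$ be the Fourier transform of $Q$. The characteristic function of $F$ is real and does not vanish near zero. Hence $p\bar q$ is real near zero, and everywhere by analyticity. In other words,

$$P*Q^-=P^-*Q.$$

Let $\Lambda$ be the group generated by the atoms of $P$ and $Q$. It is free of finite rank. The finitely supported signed measures on $\Lambda$ therefore form a ring of Laurent polynomials, which has unique factorization.

A nonzero nonunit has at least two atoms, so its Fourier transform has a complex zero, by Hadamard's theorem. By I2, $P$ and $P^-$ are coprime. Thus $Q=P*S$ for some $S$ in this ring, and the displayed identity gives $S=S^-$. Extreme atoms add under convolution, which proves the assertion on convex hulls.

*Step* 3. Suppose that $Q$ has at most $k$ atoms. It suffices to show that $S$ has a single atom, since then $S=\delta_0$. This is clear for $k=1$.

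For $k=2$, the zeros of $q$ lie on one horizontal line. This line contains the zeros of $p$, so by I2 it is not the real axis. The zeros of $q/p$ lie on this line and come in pairs $\pm z$. Hence there are none, and $S$ has a single atom.

For $k\ge3$, consider Newton polytopes in $\Lambda\otimes\mathbb R$. They add under convolution. By I1, that of $P$ is a simplex of dimension $k-1$. That of $Q$ has dimension at least $k-1$ and at most $k$ vertices, so it is also such a simplex. A Minkowski summand of a simplex is a point or a homothetic copy of it ([8], Section 15.1). The polytope of $S$ is centrally symmetric and $k-1\ge2$, so it is a point. $\square$

5.3. *Proofs of Theorems* 3.1 *and* 3.2.

*Proof of Theorem* 3.1(i). Put $e_J=(I-A^*A)^JH$. By telescoping, $\sum_{j<J}A\psi_{\theta,j}=H-e_J$. So $e_J$ converges uniformly to the right-continuous function $H-A\Psi_\theta$. On the other hand, by Plancherel's theorem,

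$$\|e_J\|_2^2=\frac1{2\pi}\int(1-|p(t)|^2)^{2J}\,\frac{dt}{t^2},\qquad J\ge1.$$

This tends to zero by dominated convergence, because $1-|p(t)|^2\le\min(1,Ct^2)$ and $p\ne0$ almost everywhere. Hence $A\Psi_\theta=H$ at every point, and

$$\int\Psi_\theta(x-y)\,dG(y)=\int A\Psi_\theta(x-u)\,dF(u)=F(x).$$

The $j$th term of the series in (2) equals $\int\psi_{\theta,j}(x-y)\,dG(y)$. This gives the first equality and the bound on the remainder.

*Proof of* (ii). The measure $\rho_j$ has at most $(4j+3)^k$ atoms, and the modulus of each mass is at most the supremum of its Fourier transform. Hence

$$\|\psi_{\theta,j}\|_\infty\le(4j+3)^k(1-\inf|p|^2)^j,$$

which settles the first case.

Now assume (3), and let $j\ge1$. Distinct atoms of $\rho_j$ are at least $\delta=cj^{-k}$ apart. Every value of $\psi_{\theta,j}$ is therefore taken on a whole interval of length $\delta$, and it equals the average of $\psi_{\theta,j}$ over that interval. Computing this average by Parseval's formula gives

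$$\|\psi_{\theta,j}\|_\infty\le\frac1\pi\int_0^\infty|p(t)|\,(1-|p(t)|^2)^j\min\Big(1,\frac2{\delta t}\Big)\frac{dt}t.\tag{6}$$

Choose $t_0>0$ such that $1-|p|^2\le1/2$ on $[0,t_0]$. Since $1-|p(t)|^2\le Ct^2$, this interval contributes at most $C2^{-j}$ to (6). For $t\ge t_0$, put $a=1/(24k)$ and use the two bounds

$$\min\Big(1,\frac2{\delta t}\Big)\le\Big(\frac2{\delta t}\Big)^a\le Cj^{1/24}t^{-a},$$

$$s(1-s^2)^j\le s^{-4/3}\sup_{u>0}u^{7/3}e^{-ju^2}\le Cj^{-7/6}s^{-4/3},\qquad0<s\le1.$$

Since $7/6-1/24=9/8$, we obtain

$$\|\psi_{\theta,j}\|_\infty\le C2^{-j}+Cj^{-9/8}\int_{t_0}^\infty t^{-1-a}|p(t)|^{-4/3}\,dt.$$

The integral is finite by (3), so $\theta\in K$.

*Proof of* (iii). Let $\mu$ be uniform on a cube. We have $\Pr(|v\cdot\mu|\le|v|_1^{-k})\le C|v|_1^{-k-1}$, which is summable over $\mathbb Z^k\setminus\{0\}$. The first half of (3) follows from the Borel–Cantelli lemma and the fact that, almost surely, no $v\cdot\mu$ vanishes.

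Next let $Y=\sum\lambda_le^{i\omega_l}$, with independent uniform phases $\omega_l$. As a random vector in the plane, $Y$ has characteristic function $\chi(\zeta)=\prod_lJ_0(\lambda_l|\zeta|)$. The Bessel function satisfies $|J_0(r)|\le\min(1,Cr^{-1/2})$, and $k\ge3$. Hence $|\chi(\zeta)|\le C|\zeta|^{-3/2}$, and

$$\Pr(|Y|\le r)\le e^{1/2}Ee^{-|Y|^2/(2r^2)}=Cr^2\int_{\mathbb R^2}\chi(\zeta)e^{-r^2|\zeta|^2/2}\,d\zeta\le Cr^{3/2}.$$

It follows that $E|Y|^{-4/3}<\infty$.

Fix $s>0$. For $t\ge s$, the vector $t\mu$ modulo $2\pi$ has a density on the torus which is bounded uniformly in $t$. So $\sup_{t\ge s}E|p(t)|^{-4/3}<\infty$. By Fubini's theorem, the integral in (3) taken over $[s,\infty)$ is almost surely finite. We apply this with $s=1,1/2,1/3,\dots$ and note that $p(0)=1$. This proves the second half of (3).

Finally, for $k\le2$ we have $\inf|p|>0$ except when $\lambda=(1/2,1/2)$. $\square$

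*Proof of Theorem* 3.2. Unbiasedness is (2). By (5) with $u=1$, we have $E\sqrt n\|F_n-F\|_\infty\le C$. Changing one observation changes $\|F_n-F\|_\infty$ by at most $18R/n$. The bounded differences inequality gives the result. $\square$

5.4. *Proofs of Theorems* 3.3 *and* 3.4. We have $\|m_\theta(x)\|\le1$. The first two derivatives of $m_\theta(x)$ in $\theta$ are bounded in $\mathcal H$, uniformly in $x$ and $\theta$.

*Step* 1: *the preliminary estimator.* Put $d(Q)=\|Gm_Q\|$. The quantity $\sup_Q|d_n(Q)-d(Q)|$ is at most the $L^2(\gamma)$ distance between the empirical and true characteristic functions, which is $O_P(n^{-1/2})$. The function $d$ is continuous on each weakly compact set $\mathcal Q(l,b)$. By Theorem 2.1, it has a zero there if and only if $P\in\mathcal Q(l,b)$.

So, with probability tending to one, $\hat b$ is the least $b$ with $P\in\mathcal Q(b,b)$, and $\hat k=k$. Since $P$ is the only zero of $d$ in $\mathcal Q(k,\hat b)$, the estimator $\bar\theta_n$ is consistent.

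We now show that $D$ is injective. Suppose that $D$ annihilates a direction with components $a_l$ for $\lambda_l$ and $b_l$ for $\mu_l$, where $\sum a_l=0$. As in Step 2 of Section 5.2, the function

$$\sum_{l,r}\lambda_l(a_r-it\lambda_rb_r)e^{it(\mu_l-\mu_r)}$$

is then real for all $t$. By I1, the differences $\mu_l-\mu_r$ with $l\ne r$ are distinct. Comparing the function with its conjugate gives

$$\lambda_la_r=\lambda_ra_l,\qquad b_l=-b_r\quad(l\ne r),\qquad\sum_l\lambda_l^2b_l=0.$$

These equations force $a=0$ and $b=0$. For $k=2$ we use $\lambda_1\neq\lambda_2$.

Hence $d(P_{\theta'})\ge c|\theta'-\theta|$ near $\theta$. Since $d_n(P_{\bar\theta_n})\le d_n(P)=O_P(n^{-1/2})$ with probability tending to one, we get $\bar\theta_n-\theta=O_P(n^{-1/2})$.

*Step* 2: *the weights.* Put $\Sigma=G(\xi\otimes\xi)$. Means of bounded Hilbert-valued variables fluctuate by $O_P(n^{-1/2})$. Together with Step 1, this shows that

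$$\|\hat D-D\|,\qquad\|\hat\Pi-\Pi\|,\qquad\sup_x\|\hat\xi(x)-\xi(x)\|,\qquad\|\hat\Sigma-\Sigma\|$$

are all $O_P(n^{-1/2})$. Since $\hat\Pi\hat D=0$ and $Gm_\theta=0$, a Taylor expansion about $\bar\theta_n$ gives

$$\hat G_n\hat\xi=\hat\Pi\hat G_nm_\theta+O_P(n^{-1})=\hat G_n\xi+O_P(n^{-1}).$$

Let $\hat h=(\hat\Sigma+\varepsilon)^{-1}\hat G_n\hat\xi$ and $h_n=(\Sigma+\varepsilon)^{-1}\hat G_n\xi$. The resolvent identity yields

$$\|\hat h-h_n\|=O_P(\varepsilon^{-2}n^{-1})=O_P(n^{-3/4}),\qquad\max_i|w_i-1|\le\|\hat h\|=O_P(n^{-3/8}).\tag{7}$$

Let $R=R(\theta)$, and let $\mathcal E$ consist of $\mathcal F_R$ and the coordinates of the bounded function $\phi_\theta$. Inequality (5) remains true for $\mathcal E$. Apply it to each coordinate of $\xi$ in an orthonormal basis of $\mathcal H$, and sum. This gives $\sup_{\mathcal E}\|\mathbb G_n(\varphi\xi)\|=O_P(1)$. With (7), we obtain, uniformly over $\varphi\in\mathcal E$,

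$$\tilde G_n\varphi=\hat G_n\varphi-\langle\hat G_n(\varphi\hat\xi),\hat h\rangle=\hat G_n\varphi-\langle G(\varphi\xi),h_n\rangle+O_P(n^{-3/4}).$$

Define $T:\mathcal H\to L^2(G)$ by $Th=\langle h,\xi(\cdot)\rangle$. Then $T^*\varphi=G(\varphi\xi)$ and $T^*T=\Sigma$. Put $\Gamma_\varepsilon=T(T^*T+\varepsilon)^{-1}T^*$. The functions $\Gamma_\varepsilon\varphi$ are centered, and the preceding display becomes

$$Z_n(\varphi):=\sqrt n(\tilde G_n-G)\varphi=\mathbb G_n\varphi-\mathbb G_n\Gamma_\varepsilon\varphi+o_P(1),\tag{8}$$

uniformly over $\mathcal E$. By the spectral theorem, $\Gamma_\varepsilon$ is a contraction of $L^2(G)$ and converges strongly to $\Gamma$. Hence, for each $\varphi\in\mathcal E$,

$$Z_n(\varphi)=\mathbb G_n(I-\Gamma)\varphi+o_P(1).\tag{9}$$

Moreover, for every $\varphi\in L^2(G)$ we have $\|\Gamma_\varepsilon\varphi\|_\infty\le\varepsilon^{-1}\|\varphi\|_{L^2(G)}\le\sqrt n\|\varphi\|_{L^2(G)}$. Bernstein's inequality therefore gives

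$$\Pr\big(|\mathbb G_n\Gamma_\varepsilon\varphi|>s\|\varphi\|_{L^2(G)}\big)\le2\exp\{-s^2/(2+2s/3)\}.$$

The linear process $\varphi\mapsto\mathbb G_n\Gamma_\varepsilon\varphi$ thus has subexponential increments in the $L^2(G)$ metric, uniformly in $n$. The covering numbers of $\mathcal E$ are polynomial, so chaining ([19], Theorem 2.2.4) shows that this process is asymptotically equicontinuous on $\mathcal E$.

Since $\mathcal E$ is Donsker, (8) shows that $Z_n$ is asymptotically equicontinuous too. By (9), it converges weakly in $\ell^\infty(\mathcal E)$ to a tight Gaussian process.

*Step* 3: *the Euclidean parameter.* By (7),

$$\tilde G_nm_{\bar\theta_n}=\tilde G_nm_\theta+D(\bar\theta_n-\theta)+o_P(n^{-1/2}),$$

and this quantity is $O_P(n^{-3/8})$. We may therefore replace $\hat D$ by $D$ in the definition of $\check\theta_n$, at a cost of $o_P(n^{-1/2})$. This gives

$$\sqrt n(\check\theta_n-\theta)=Z_n(\phi_\theta)+o_P(1).$$

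By Lemma 5.1(i), $\theta$ is at positive distance from $K_{R'}$ for every $R'<R$. So $\hat R=R$ with probability tending to one. At a density point, $\operatorname{dist}(\theta',K_R)=o(|\theta'-\theta|)$ as $\theta'\to\theta$. Hence $\hat\theta_n-\check\theta_n=o_P(n^{-1/2})$, and (9) proves Theorem 3.3. If $\theta$ is not a density point, we still have $|\hat\theta_n-\check\theta_n|\le|\theta-\check\theta_n|$.

*Step* 4: *the functional parameter.* We work on the event $\hat\theta_n\in K_R$. By (2),

$$\hat F_n(x)-F(x)=n^{-1/2}Z_n(\Psi_{\hat\theta_n}(x-\cdot))+G\{\Psi_{\hat\theta_n}(x-\cdot)-\Psi_\theta(x-\cdot)\}.$$

If $F$ is continuous, Lemma 5.1(ii) proves Theorem 3.4(i). Together with the equicontinuity of $Z_n$, it also allows us to replace $\hat\theta_n$ by $\theta$ inside $Z_n$, with an error $o_P(1)$ uniform in $x$.

Under C1, apply (2) at both $\theta$ and $\hat\theta_n$. The last term of the display then equals

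$$\int\Psi_{\hat\theta_n}(x-y)\,(A_\theta f-A_{\hat\theta_n}f)(y)\,dy.$$

The map $\theta'\mapsto A_{\theta'}f$ is differentiable into $L^1(\mathbb R)$, and $\|\Psi_{\hat\theta_n}\|_\infty\le9R$. Using Lemma 5.1(ii) with $dM=|\dot g|\,dy$, we find that this integral is $-(\Psi_\theta*\dot g)(x)^T(\hat\theta_n-\theta)+o_P(n^{-1/2})$, uniformly in $x$. Thus, uniformly in $x$,

$$\sqrt n(\hat F_n(x)-F(x))=Z_n(\Psi_\theta(x-\cdot))-(\Psi_\theta*\dot g)(x)^TZ_n(\phi_\theta)+o_P(1).$$

The function $\Psi_\theta*\dot g$ is bounded, so Theorem 3.4(ii) follows from Step 2. $\square$

5.5. *Proof of Theorem* 3.5. The main point is that the moment functions $m_\theta$ exhaust the orthogonal complement of the nuisance tangent space. This is not automatic when $A$ is not invertible. We use Schwartz's theorem [15]: every nonzero closed translation-invariant subspace of the continuous complex functions on $\mathbb R$, with the topology of local uniform convergence, contains an exponential $x\mapsto e^{izx}$.

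LEMMA 5.2. *Assume* I2 *and* C2. *Let $\int\psi^2g<\infty$ and $\int\nu^2/g<\infty$. If $A^*\psi$ is odd and $A^*\nu$ is even, then $\int\psi\nu=0$.*

PROOF. The case $k=1$ is immediate. Otherwise, after a translation, assume that $\mu_1=-b$ and $\mu_k=b$. By C2, $g(x)$ lies between two constant multiples of $w(|x|)$, where $w(x)=f(\max(x-b,x_0))$ is positive and nonincreasing.

Put $\psi_1=\psi$, $\psi_2=\psi(-\cdot)$, $\nu_1=\nu$ and $\nu_2=\nu(-\cdot)$. The hypotheses read

$$A^*\psi_1=-A\psi_2,\qquad A^*\nu_1=A\nu_2.\tag{10}$$

Let $\nu_i^+=\nu_i\mathbf 1_{(0,\infty)}$ and $\kappa=A\nu_2^+-A^*\nu_1^+$. By (10), $\kappa$ is even and vanishes outside $[-b,b]$. It is square integrable, so each $\psi_i*\kappa$ is continuous on $\mathbb R$.

For $0\le y\le x$ we have $w(x)\le w(x-y)$. By the Cauchy–Schwarz inequality, the integrals $(\psi_i*\nu_r^+)(y)$ therefore converge absolutely, locally uniformly for $y\ge0$. So

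$$u=\psi_2*\nu_1^++\psi_1*\nu_2^+$$

is continuous on $[0,\infty)$, and $u(0)=\int\psi\nu$. For $y\ge b$, shifts may be moved from one factor of a convolution to the other, and (10) gives

$$Au(y)=(\psi_1*\kappa)(y),\qquad A^*u(y)=-(\psi_2*\kappa)(y).\tag{11}$$

The first equation expresses $u(y-b)$ through values of $u$ at least $\mu_k-\mu_{k-1}$ further to the right. We use it as a recursion to extend $u$ continuously to $\mathbb R$, so that this equation holds everywhere. The function $e=A^*u+\psi_2*\kappa$ then satisfies

$$Ae=(A^*\psi_1+A\psi_2)*\kappa=0,$$

and it vanishes on $[b,\infty)$. By the same recursion, $e=0$. So both equations in (11) hold on $\mathbb R$.

Now let $\tilde u=u+u(-\cdot)$. Since $\kappa$ is even, (11) gives $A\tilde u=A^*\tilde u=0$. The continuous solutions of these two equations form a closed translation-invariant space. By I2, this space contains no exponential. Hence $\tilde u=0$, and in particular $u(0)=0$. $\square$

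Consider the submodels $s\mapsto(\theta+sv,(1+sa)f)$, where $a$ is smooth, even and compactly supported, with $\int af=0$. Under C2, the joint law of the label and the observation is differentiable in quadratic mean along these submodels. Hence so is the law of the observation, with score

$$S_{v,a}=\frac{\dot g^Tv+A(af)}g.$$

Let $\mathcal T$ be the closed span of these scores in $L_0^2(G)$, the space of centered square integrable functions.

We have $\int m_\theta\,A(af)=0$, because $A^*A(af)$ is even. Differentiating the identity $\int m_\theta A_\theta f=0$ gives $\int m_\theta\,\dot g^Tv=-Dv$. Therefore

$$G(m_\theta S_{v,a})=-Dv.\tag{12}$$

It follows from (12) and (2) that

$$G(\phi_\theta S_{v,a})=v,\qquad G(\phi_xS_{v,a})=\int_{-\infty}^xaf.$$

Thus $\phi_\theta$ and $\phi_x$ are influence functions for $\theta$ and $F(x)$, and the efficient ones are their projections onto $\mathcal T$. It remains to prove that $\mathcal M$ is the orthogonal complement of $\mathcal T$ in $L_0^2(G)$.

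Since $\Pi D=0$, (12) shows that $\mathcal M\perp\mathcal T$. Conversely, let $\psi\in L_0^2(G)$ be orthogonal to $\mathcal T$. Then $\int(A^*\psi)af=0$ for all admissible $a$, so the even part of $A^*\psi$ is constant almost everywhere. As $G\psi=0$, this constant is zero, and $A^*\psi$ is odd.

Suppose that $\varphi\in L^2(G)$ is orthogonal to all the functions $\langle h,m_\theta\rangle$, $h\in\mathcal H$. Then $A^*(\varphi g)$ has a real Fourier transform, so it is even. Lemma 5.2 with $\nu=\varphi g$ gives $G(\psi\varphi)=0$. Hence $\psi$ is the limit in $L^2(G)$ of some sequence $\langle h_r,m_\theta\rangle$.

By (12), $\langle h_r,Dv\rangle\to-G(\psi S_{v,0})=0$ for every $v$. Since $D$ has finite rank, $h_r-\Pi h_r\to0$. So $\psi=\lim\langle h_r,\xi\rangle$ belongs to $\mathcal M$.

By Theorems 3.3 and 3.4, each coordinate of $(\hat\theta_n,\hat F_n)$ is asymptotically linear with the efficient influence function, and the joint limit is tight. These two properties imply efficiency in supremum norm ([18], Lemma 25.23 and Theorem 25.48). $\square$

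5.6. *Proof of Theorem* 4.1.

*Proof of* (i). Let $t_0>0$ be the zero, and let $F_*$ be the standard normal c.d.f. Let $\eta$ be a smooth even function supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put

$$F_\pm(x)=F_*(x/L)\pm\frac\beta L\,\eta(x/L)\sin(t_0x).$$

Fix $\beta>0$ small, depending on $t_0$. For large $L$, the densities of $F_\pm$ are even and at least half that of $F_*(\cdot/L)$. Their Fisher information is at most $C\{L^{-2}+\beta^2(1+t_0)^4\}\le1$. So $F_\pm\in\mathcal C$. Also $\|F_+-F_-\|_\infty\ge2\beta/L$.

The corresponding mixture densities satisfy

$$g_+(x)-g_-(x)=\frac{2\beta}L\frac d{dx}\operatorname{Im}\Big\{e^{it_0x}\sum_l\lambda_le^{-it_0\mu_l}\,\eta\Big(\frac{x-\mu_l}L\Big)\Big\}.$$

By assumption, $\sum_l\lambda_l\mu_l^re^{-it_0\mu_l}=0$ for $r<m$. Taylor's formula, applied to $\eta$ and $\eta'$, therefore gives $|g_+-g_-|\le CL^{-m-1}$. This difference is supported in $[-2L,2L]$, where $g_-\ge c/L$. Hence

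$$\int\frac{(g_+-g_-)^2}{g_-}\le CL^{-2m}.$$

Take $L=Bn^{1/(2m)}$ with $B$ a large constant. The two laws of the sample are then at total variation distance less than $1/2$. Le Cam's two-point inequality gives $r_n(\theta)\ge\beta/(2L)$.

For fixed $n$ and $F_\pm$, this total variation distance is continuous in the Euclidean parameter. So the same lower bound holds on a neighborhood of $\theta$, which depends on $n$.

*Proof of* (ii). We first find an open set in which the parameters of (i) are dense. Allowing unordered and repeated locations for the moment, consider the map

$$V(\lambda,\mu,\omega)=\Big(\sum_l\lambda_l\mu_l^re^{i\omega_l}\Big)_{0\le r<m}\in\mathbb C^m.$$

Place one atom at $0$, with weight $1$ and phase $0$. For $s=1,\dots,m$, place two atoms at $s$, each with weight $\binom ms/\sqrt2$, and with $e^{i\omega}=(-1)^se^{\pm i\pi/4}$. If $k>2m+1$, split the first atom into several. Normalize the weights.

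At this configuration $V=0$, because $\sum_{s=0}^m(-1)^s\binom mss^r=0$ for $r<m$. By Vandermonde's determinant, the derivatives of $V$ in the last $2m$ phases span $\mathbb C^m$ over $\mathbb R$. The implicit function theorem gives a continuous solution $\omega(\lambda,\mu)$ of $V=0$ on a neighborhood. After relabeling, this neighborhood contains a nonempty open set $U\subset\Theta_k$.

Let $(\lambda,\mu)\in U$, and let $\mathcal B$ be a small closed ball centered at $\mu$. For large $t$, choose $v\in\mathbb Z^k$ with $|2\pi v/t-\mu|\le C/t$. The map $\mu'\mapsto(2\pi v+\omega(\lambda,\mu'))/t$ sends $\mathcal B$ into itself, so it has a fixed point $\mu'$ by Brouwer's theorem. Then $t\mu'\equiv\omega(\lambda,\mu')$ modulo $2\pi$. Hence $p_{(\lambda,\mu')}$ has a zero of multiplicity at least $m$ at $t$. This proves the density.

By the last sentence of the proof of (i), for each integer $N$ and each rational $\alpha>1/(2m)$, the set

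$$\bigcup_{n\ge N}\{\theta\in U:r_n(\theta)\ge n^{-\alpha}\}$$

contains a dense open subset of $U$. The intersection of these countably many sets is residual. Finally, the set where I1 or I2 fails is a null $F_\sigma$, hence meager, and it may be removed. $\square$
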